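\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\e{\varepsilon}
\def\de{\delta}
\def\z{\zeta}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title[Circles in the spectrum and orthogonality of orbits]
{Circles in the spectrum and orthogonality\\
of orbits: a linear algebra approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of M\"uller and Tomilov
which characterizes, by orthogonality properties of orbits, the Hilbert
space operators whose essential approximate point spectrum contains the
unit circle. The exact orthogonality relations come from one finite linear
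system, a small perturbation of the discrete Fourier transform. The converse
comes from a dimension count. As an application, we also shorten the proof
of their theorem on compressions of weakly vanishing powers.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space operator $T$ whose spectrum $\si(T)$ contains the unit circle
$\TT$ often has a rich geometric structure. If such a $T$ is a contraction,
then it has a non-trivial invariant subspace by the theorem of Brown, Chevreau
and Pearcy \cite{BCP}. For unitary $T$, the spectral condition can be read
off from finite pieces of orbits. Indeed, Arveson \cite{Arveson} showed that
$\si(T)=\TT$ exactly when there are orthonormal strings $x,Tx,\dots,T^nx$ of
every length. Such strings are the Hilbert space counterpart of Rokhlin towers
in ergodic theory.

M\"uller and Tomilov \cite[Theorem 1.1]{MT} found the form that Arveson's
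result takes for an arbitrary bounded operator. It involves the essential
approximate point spectrum $\si_{\pi e}(T)$, whose definition is recalled in
Section \ref{prelim}. The purpose of this note is to give a simpler proof of
their theorem.

\begin{theorem}[M\"uller and Tomilov]\label{main}
For a bounded linear operator $T$ on a complex Hilbert space $H$, the three
conditions below are equivalent.
\begin{itemize}
\item[(i)] $\TT\subset\si_{\pi e}(T)$.

\item[(ii)] Given $\e>0$ and $n\in\NN$, one can find $x\in H$ with
\begin{align*}
|\langle T^mx,T^jx\rangle|<\e,&\qquad 0\le m,j\le n-1,\ m\ne j,\\
\tfrac12\le\|T^jx\|\le2,&\qquad 0\le j\le n-1.
\end{align*}

\item[(iii)] Given $\e>0$ and $n\in\NN$, one can find $x\in H$ with
\begin{align*}
x\perp T^jx,&\qquad 1\le j\le n-1,\\
|\langle T^mx,T^jx\rangle|<\e,&\qquad 1\le m,j\le n-1,\ m\ne j,\\
1-\e<\|T^jx\|<1+\e,&\qquad 0\le j\le n-1,\\
\|T^nx-x\|<\e.&
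\end{align*}
\end{itemize}
\end{theorem}

The difficulty lies in the \emph{exact} relations $x\perp T^jx$. In \cite{MT}
one first adds up approximate eigenvectors for the $n$-th roots of unity,
which gives these relations up to a small error. The error is then removed by
an infinite sequence of corrections \cite[Proposition 4.1]{MT}. The corrections
exist because the origin is an interior point of the joint essential numerical
range of $(T,\dots,T^{n-1})$. That fact is derived from properties of
polynomial hulls, the maximum principle and a separation argument
\cite[Proposition 4.5 and Theorem 4.6]{MT}. The implication
(ii)$\Rightarrow$(i) is proved there by contradiction, using semi-Fredholm
operators and repeated passage to subsequences. The iteration was later
refined in \cite{MT2} to give stronger inclusions for numerical ranges; see
also the survey \cite{MT3}. We are not aware of an earlier proof of Theorem
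\ref{main} along different lines.

Our observation is that the corrections become unnecessary if one starts with
the roots of unity of order $2n$. We give the $n$ additional roots small but
\emph{strictly positive} weights. Exact orthogonality then amounts to a square
linear system for the weights, and this system is a small perturbation of the
discrete Fourier transform. Both invertibility of the system and positivity of
its solution survive the perturbation. For (ii)$\Rightarrow$(i), a dimension
count puts an approximate eigenvector directly into any given subspace of
finite codimension. The whole proof thus uses only the definition of
$\si_{\pi e}(T)$ and finite-dimensional linear algebra.

Several ingredients are borrowed. Approximate eigenvectors with mutually
orthogonal pieces of orbits, their combinations with square roots of weights
as coefficients, and the sums over consecutive blocks of an orbit all appear in
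\cite{MT}. The device of making finitely many quadratic forms diagonal on a
system of vectors, and then solving exactly for the weights, is older. It was
used by Knill, Laflamme and Viola \cite{KLV} and by Li and Poon
\cite[Proposition 2.4]{LP}, with weights supplied by Tverberg's theorem. What
we add is the choice of nodes and weights which makes the linear system stable,
and the dimension count.

Another result of \cite{MT} concerns operators whose powers tend weakly to
zero. It extends part of a theorem of Hamdan on unitary operators, which is
discussed in the introduction to \cite{MT}.

\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{compr}
Suppose that $T$ is a bounded linear operator on $H$ with $\TT\subset\si(T)$
whose powers tend to zero in the weak operator topology. Given $\e>0$, one can
find a closed infinite-dimensional subspace $L\subset H$ whose orthogonal
projection $P_L$ satisfies
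$$
\sup_{n\ge1}\|P_LT^nP_L\|<\e\qquad\text{and}\qquad
\lim_{n\to\infty}\|P_LT^nP_L\|=0.
$$
\end{theorem}

Theorem \ref{main} is proved in Section \ref{circles}. In Section
\ref{powers} we deduce Theorem \ref{compr}. We keep the averaging idea of
\cite[Lemma 6.1]{MT}, but need one induction in place of two nested ones. The
results of \cite{MT} on numerical ranges, which have their own interest, are
neither used nor reproved here.

\section{Notation}

Throughout, $H$ is a complex Hilbert space whose inner product is linear in
the first variable, and $T$ is a bounded linear operator on $H$. Subspaces
are closed, and $P_M$ is the orthogonal projection onto a subspace $M$.

Once $n\in\NN=\{1,2,\dots\}$ is fixed, we put
$\Omega=\{\z\in\CC:\z^{2n}=1\}$. Thus $\z^n=\pm1$ for $\z\in\Omega$. For a real
vector $p=(p_\z)\in\RR^\Omega$ we write
$$
\widehat p(s)=\sum_{\z\in\Omega}p_\z\z^s,\qquad s\in\ZZ.
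$$

\section{Preliminaries}\label{prelim}

As in \cite{MT}, a number $\la$ belongs to $\si_{\pi e}(T)$ if, for each
$\de>0$, every subspace of finite codimension contains a unit vector $u$ with
$\|(T-\la)u\|<\de$.

We need two elementary facts. First, let $\z\in\TT$, and let unit vectors
$u=u(\de)$ satisfy $\|(T-\z)u\|<\de$. Since $T-\z$ is a factor of $T^m-\z^m$,
we have $\|T^mu-\z^mu\|\to0$ as $\de\to0$. Hence, for all $m,j\ge0$,
\begin{equation}\label{moments}
\langle T^mu,T^ju\rangle\to\z^{m-j},\qquad\de\to0.
\end{equation}

Second, the real-linear map
\begin{equation}\label{fourier}
F:\RR^\Omega\to\RR\times\CC^{n-1}\times\RR,\qquad
Fp=\bigl(\widehat p(0),\widehat p(1),\dots,\widehat p(n)\bigr),
\end{equation}
is invertible. Indeed, $\widehat p(2n-s)=\overline{\widehat p(s)}$, so $Fp=0$
implies $\widehat p(s)=0$ for $0\le s\le 2n-1$. This is a Vandermonde system
with distinct nodes, and therefore $p=0$. It remains to note that both spaces
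in \eqref{fourier} have real dimension $2n$.

\section{Roots of unity and orthogonality}\label{circles}

\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\Rightarrow$(ii): Apply (iii) with $\min\{\e,1/2\}$ in place of $\e$.
\smallskip

(ii)$\Rightarrow$(i): Condition (ii) does not change when $T$ is multiplied by
a number of modulus one. So it suffices to show that $1\in\si_{\pi e}(T)$.

Let $M$ be a subspace of codimension $d<\infty$, and let $k\ge5$ be an integer.
Take $x$ from (ii) with $n=(d+1)k+1$ and $\e=n^{-2}$. The $d+1$ vectors
$$
y_s=T^{sk}(x+Tx+\dots+T^{k-1}x),\qquad 0\le s\le d,
$$
are linearly dependent modulo $M$. Hence $y=\sum_{s=0}^dc_sy_s$ lies in $M$ for
some scalars $c_s$ with $\max_s|c_s|=1$. Since
$(T-1)y_s=T^{(s+1)k}x-T^{sk}x$, we have
$$
\|(T-1)y\|\le4(d+1).
$$
On the other hand, $y$ is a combination of $x,Tx,\dots,T^{n-1}x$ whose
coefficients have modulus at most $1$, and at least $k$ of them have modulus
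$1$. Expanding the square of the norm, we get
$$
\|y\|^2\ge\frac k4-n^2\e=\frac k4-1.
$$
Thus $\|(T-1)y\|/\|y\|\to0$ as $k\to\infty$, and $1\in\si_{\pi e}(T)$.
\smallskip

(i)$\Rightarrow$(iii): Fix $\e>0$ and $n\in\NN$. Choose $\rho\in(0,1)$ with
$2-2\rho<\e^2$, and define strictly positive weights
$$
q_\z=\frac{1+\rho\z^n}{2n},\qquad\z\in\Omega.
$$
The sum $\sum_{\z\in\Omega}\z^s$ equals $2n$ if $2n$ divides $s$, and vanishes
otherwise. So
\begin{equation}\label{q}
\widehat q(0)=1,\qquad\widehat q(s)=0\quad(0<|s|<n),\qquad\widehat q(n)=\rho.
\end{equation}

For each $\de>0$, use (i) to choose, one after another, unit vectors $u_\z$,
$\z\in\Omega$, with $\|(T-\z)u_\z\|<\de$. At each step take $u_\z$ orthogonal
to the finitely many vectors $T^{*m}T^ju_\omega$, where $0\le m,j\le n$ and
$u_\omega$ has been chosen earlier. Then $T^mu_\z\perp T^ju_\omega$ whenever
$\z\ne\omega$ and $0\le m,j\le n$. Consequently, for any weights $p_\z\ge0$,
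the vector $x=\sum_{\z}\sqrt{p_\z}\,u_\z$ satisfies
\begin{equation}\label{gram}
\langle T^mx,T^jx\rangle=\sum_{\z}p_\z\langle T^mu_\z,T^ju_\z\rangle,
\qquad0\le m,j\le n.
\end{equation}

We determine $p\in\RR^\Omega$ from the linear system
\begin{equation}\label{system}
\widehat p(0)=1,\qquad
\sum_{\z}p_\z\langle T^ju_\z,u_\z\rangle=0\quad(1\le j\le n-1),\qquad
\widehat p(n)=\rho.
\end{equation}
Its left-hand sides define a real-linear map
$F_\de:\RR^\Omega\to\RR\times\CC^{n-1}\times\RR$, and by \eqref{q} the system
reads $F_\de p=Fq$. By \eqref{moments}, $F_\de$ tends to the invertible map $F$
as $\de\to0$. Hence $F_\de$ is invertible for small $\de$, and
$$
p=F_\de^{-1}Fq\to q,\qquad\de\to0.
$$
In particular, all $p_\z$ are positive for small $\de$, and we may use them to
define $x$.

By \eqref{gram} and \eqref{system}, $\|x\|=1$ and $x\perp T^jx$ for
$1\le j\le n-1$. Moreover, \eqref{gram}, \eqref{moments} and $p\to q$ give
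$$
\langle T^mx,T^jx\rangle\to\widehat q(m-j),\qquad0\le m,j\le n,
$$
as $\de\to0$. In view of \eqref{q}, this means that $\|T^jx\|\to1$ for
$0\le j\le n$, that $\langle T^mx,T^jx\rangle\to0$ for distinct
$m,j\le n-1$, and that
$$
\|T^nx-x\|^2=\|T^nx\|^2-2\,\Re\langle T^nx,x\rangle+1\to2-2\rho<\e^2.
$$
So $x$ satisfies (iii) once $\de$ is small enough.
\end{proof}

\begin{remark}\label{inM}
The vector $x$ constructed for (iii) has norm one. It can be placed in any
prescribed subspace $M$ of finite codimension, by choosing all $u_\z$ in $M$.
\end{remark}

\begin{remark}
For a given $n$, the construction uses only the inclusion
$\Omega\subset\si_{\pi e}(T)$. The $n$-th roots of unity alone, which
correspond to $\rho=1$, would not suffice. For example, let $n=2$ and let $T$
be the diagonal operator on $\ell^2$ with entries $(-1)^k+i/k$. Then
$\pm1\in\si_{\pi e}(T)$, but $\Im\langle Tx,x\rangle>0$ for every $x\ne0$.
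\end{remark}

\section{Compressions of weakly vanishing powers}\label{powers}

To deduce Theorem \ref{compr}, we construct an orthonormal sequence in which
the matrix of each power of $T$ is small outside one row and one column.
Averaging over long blocks then suppresses that row and that column.

\begin{proof}[Proof of Theorem \ref{compr}]
We first check that $\TT\subset\si_{\pi e}(T)$. By the uniform boundedness
principle, $K=\sup_n\|T^n\|$ is finite, so $\si(T)$ lies in the closed unit
disc. Each $\la\in\TT$ is therefore a boundary point of $\si(T)$, and so there
are unit vectors $v_k$ with $\|(T-\la)v_k\|\to0$. We may assume that $v_k\to v$
weakly. Then $Tv=\la v$, whence $\|v\|^2=|\langle T^nv,v\rangle|\to0$ and
$v=0$. It follows that $\|v_k-P_Mv_k\|\to0$ for every subspace $M$ of finite
codimension. Thus $\la\in\si_{\pi e}(T)$.

Fix $\eta>0$ with $(1+2K)\eta<\e$. We choose alternately orthonormal vectors
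$e_1,e_2,\dots$ and integers $0=n_0<n_1<\cdots$. Write $Q_k$ for the orthogonal
projection onto the span of $e_1,\dots,e_k$, with $Q_0=0$. At step $k$,
Theorem \ref{main} and Remark \ref{inM} give a unit vector $e_k$ such that
\begin{equation}\label{perp}
\begin{aligned}
e_k&\perp T^ne_k,&&1\le n\le n_{k-1},\\
e_k&\perp T^ne_l,\ T^{*n}e_l,\qquad&&0\le n\le n_{k-1},\ l<k.
\end{aligned}
\end{equation}
Since $Q_k$ has finite rank and $T^n\to0$ weakly, there is $n_k>n_{k-1}$ with
\begin{equation}\label{tail}
\|Q_kT^nQ_k\|\le\frac{\eta}{k+1},\qquad n>n_k.
\end{equation}

Split $\NN$ into consecutive finite intervals $I_1,I_2,\dots$ with
$|I_s|\ge s/\eta^2$. Let $L$ be the closed span of the orthonormal vectors
$|I_s|^{-1/2}\sum_{k\in I_s}e_k$, $s\in\NN$. Then
$\|P_Le_r\|=|I_s|^{-1/2}\le\eta/\sqrt s$ for $r\in I_s$.

Given $n\ge1$, define $r$ and $s$ by $n_{r-1}<n\le n_r$ and $r\in I_s$. By
\eqref{perp}, $\langle T^ne_k,e_l\rangle=0$ whenever $\max\{k,l\}>r$. Hence
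$P_LT^nP_L=P_LQ_rT^nQ_rP_L$. If $E=Q_r-Q_{r-1}$ is the projection onto
$\CC e_r$, then
$$
Q_rT^nQ_r=Q_{r-1}T^nQ_{r-1}+Q_{r-1}T^nE+ET^nQ_r
$$
and $\|EP_L\|=\|P_LE\|=\|P_Le_r\|$. Together with \eqref{tail}, this gives
$$
\|P_LT^nP_L\|\le\frac\eta r+\frac{2K\eta}{\sqrt s}\le(1+2K)\eta<\e.
$$
Both $r$ and $s$ tend to infinity with $n$, so $\|P_LT^nP_L\|\to0$ as well.
\end{proof}

\end{document}
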